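\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{R}^{n}\times(0,T)}
\newcommand{\cQ}{\mathbb{R}^{n}\times[0,T]}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ol}{\overline}
\newcommand{\CE}{({\rm C}_\varepsilon)}
\newcommand{\EP}{({\rm E}_P)}

\begin{document}

\title[Explicit barriers for fast switching systems]
{Homogenization of Hamilton--Jacobi systems with fast switching rates
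by explicit barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of two theorems of Mitake and Tran on weakly coupled
Hamilton--Jacobi systems with fast switching: homogenization for continuous
coercive Hamiltonians, and the $O(\ep^{1/3})$ estimate through the initial
layer for Hamiltonians that are Lipschitz in the momentum.
We write down a supersolution and a subsolution in terms of the effective
solution and finitely many exact correctors, and apply the comparison
principle. The argument needs neither convexity nor any information on how the
correctors depend on the momentum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is concerned with the limit $\ep\to0$ in the Cauchy problem
\[
\CE\qquad
\begin{cases}
(u^\ep_i)_t+H_i\Big(\dfrac{x}{\ep},Du^\ep_i\Big)
+\dfrac1\ep(u^\ep_i-u^\ep_j)=0 &\text{in }\Q,\\[2mm]
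u^\ep_i(x,0)=f_i(x) &\text{on }\R^n.
\end{cases}
\]
Here $T>0$, the index $i$ runs over $\{1,2\}$, and $j$ is the other index.
The hypotheses are those of Mitake and Tran \cite{MT}. The data satisfy
\[
f_i\in C^1(\R^n),\qquad L:=\max_{i=1,2}\|Df_i\|_{L^\infty(\R^n)}<\infty,
\]
and the Hamiltonians $H_i\in C(\R^n\times\R^n)$ have the following properties.
\begin{itemize}
\item[(A1)] $H_i(\xi,p)\to\infty$ as $|p|\to\infty$, uniformly in $\xi$.
\item[(A2)] $H_i(\cdot,p)$ is $\Z^n$-periodic for each $p$.
\end{itemize}
All equations are understood in the viscosity sense. Solutions, subsolutions
and supersolutions on $\cQ$ are continuous and, like the data, grow at most
linearly in $x$, uniformly in $t$. The growth constant may depend on $\ep$.
We let $(u_1^\ep,u_2^\ep)$ be any solution of $\CE$.

\subsection{Background: Correctors and Initial Layers}
Two explicit objects describe the fast behavior of $\CE$. The first is the
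layer
\[
\ell_i(x,t):=\frac{f_i(x)-f_j(x)}{2}\,e^{-2t/\ep}.
\]
With $\ol f:=(f_1+f_2)/2$, it satisfies
\begin{equation}\label{layer}
(\ell_i)_t+\frac1\ep(\ell_i-\ell_j)=0,\qquad
\ol f+\ell_i(\cdot,0)=f_i,\qquad |D\ell_i|\le Le^{-2t/\ep}.
\end{equation}
The second is the corrector for a slope $P\in\R^n$, that is, a solution of
\[
\EP\qquad H_i(\xi,P+Dv_i)+v_i-v_j=\ol H(P)\quad\text{in }\T^n,\qquad i=1,2.
\]
To state the familiar bounds on correctors, we define for $A>0$ the modulus
\[
\om_A(r):=\max\big\{|H_i(\xi,p+q)-H_i(\xi,p)|:\
i=1,2,\ \xi\in\T^n,\ |p|\le A,\ |q|\le r\big\}.
\]

\begin{prop}[Cell Problems]\label{prop:cell}
For each $P$ there is exactly one number $\ol H(P)$ for which $\EP$ is
solvable in $C(\T^n)^2$. Given $R\ge0$, one can choose $M=M(R)>0$ and
solutions $(v_1(\cdot,P),v_2(\cdot,P))$ so that, for $|P|,|Q|\le R$,
\begin{itemize}
\item[(i)] $|v_i(\cdot,P)|\le M$, and $\xi\mapsto P\cdot\xi+v_i(\xi,P)$ is
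$M$-Lipschitz;
\item[(ii)] $|\ol H(P)-\ol H(Q)|\le\om_M(|P-Q|)$.
\end{itemize}
\end{prop}

In particular $\ol H$ is continuous, so the effective problem
\begin{equation}\label{limit}
u_t+\ol H(Du)=0\quad\text{in }\Q,\qquad u(\cdot,0)=\ol f\quad\text{on }\R^n
\end{equation}
has a unique Lipschitz solution $u$, which is $L$-Lipschitz in $x$
(see (F2) below). One expects $u_i^\ep$ to be close to
$u+\ell_i+\ep v_i(x/\ep,Du)$. This expression cannot be inserted into the
system: $Du$ may jump, and even for a single equation there may be no
continuous selection $P\mapsto v(\cdot,P)$, see \cite[Section 5]{MTY}.

\subsection{Main Results}
Periodic homogenization of a single Hamilton--Jacobi equation goes back to
Lions, Papanicolaou and Varadhan \cite{LPV}, and is usually proved by the
perturbed test function method of Evans \cite{E,E2}.
Capuzzo-Dolcetta and Ishii \cite{CDI} obtained the rate $O(\ep^{1/3})$.
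They replaced the correctors by solutions of discounted cell problems, which
are Lipschitz in $P$, and inserted these into a doubling of variables.
See \cite{Tr} for an exposition and \cite{ACS,J,P} for later error estimates
based on discounted correctors.
For a single convex equation the optimal rate is $O(\ep)$ \cite{TY}, whereas
without convexity the error can be of order $\ep^{1/2}$ \cite{Co}.

Systems with a coupling of size $1/\ep$ are treated in \cite{E,S,MT}, and
Mitake and Ni \cite{MN} give a rate for convex systems with a coupling of size
one. For $\CE$, the rate $O(\ep^{1/3})$ of \cite{MT} is recorded as the best
known one by Ni \cite{N}, who obtains $O(\ep)$ when the system reduces to
ordinary differential equations.

Our purpose is to give a simpler proof of Theorems 1.2 and 1.3 of \cite{MT}.
We state them in the slightly stronger form that the proof provides.
The matched solutions of \cite{MT} are
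\[
m_i^\ep:=u+\ell_i .
\]

\begin{thm}[Homogenization]\label{thm:main1}
Assume {\rm(A1)} and {\rm(A2)}. Then
\[
\lim_{\ep\to0}\|u_i^\ep-m_i^\ep\|_{L^\infty(\cQ)}=0\qquad\text{for }i=1,2.
\]
In particular, $u_1^\ep$ and $u_2^\ep$ both tend to the solution
$u\in C^{0,1}(\cQ)$ of \eqref{limit}, locally uniformly in $\Q$.
\end{thm}

For the rate we add the hypothesis under which it is proved in
\cite[Section 3.2]{MT}. Example \ref{ex} shows that it cannot simply be
dropped.
\begin{itemize}
\item[(A3)] There is $C_H>0$ with $|H_i(\xi,p)-H_i(\xi,q)|\le C_H|p-q|$ for all
$i,\xi,p,q$.
\end{itemize}

\begin{thm}[Rate of Convergence]\label{thm:main2}
Assume {\rm(A1)--(A3)}. There is a constant $C$, depending only on $H_1$,
$H_2$, $n$ and $L$, such that for every $\ep>0$ and $i=1,2$,
\[
|u_i^\ep(x,t)-m_i^\ep(x,t)|\le C\,t^{2/3}\ep^{1/3}\qquad\text{on }\cQ.
\]
\end{thm}

Both theorems come from the formula
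\begin{equation}\label{idea}
\min_{y,\,P}\Big\{u(y,t)+\frac{|x-y|^2+|x-y-\del P|^2}{2\del}
+\ep v_i\Big(\frac x\ep,P\Big)\Big\},
\end{equation}
in which the slope $P$ is a variable of the minimization and runs over a finite
set. Changing the corrector gains at most $O(\ep)$, so the minimizing $P$ lies
within $O(\sqrt{\ep/\del})$ of a subgradient of $u$. We never differentiate in
$P$. Moreover, $u$ and $v_i$ depend on separate variables in \eqref{idea}, so
a test function for the minimum is at once a test function for each of them.
Thus \eqref{idea} is a supersolution up to a small error, and it differs from
$u$ by $O(\del+\ep)$.

In \cite{MT} the two theorems have separate proofs. The first uses half-relaxed
limits and perturbed test functions. The second uses two estimates on
discounted correctors, two nested maximizations in four variables each, and a
splitting of the time interval at $\ep|\log\ep|$. Here all of this is replaced
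by Lemma \ref{lem:barrier}. Apart from that lemma we need only Proposition
\ref{prop:cell} and the comparison principle. Both are standard and are quoted
without proof in \cite{MT}; we include their proofs.

The ingredients of \eqref{idea} are not new. Adding $\ep v_i$ is the idea of
\cite{LPV,E}, and tying the slope to $(x-y)/\del$ is that of \cite{CDI}.
Inf- and sup-convolutions are classical \cite{LL} and have been used for
homogenization rates, for instance in \cite{CS}. The layer $\ell_i$ and its use
in barriers are due to \cite{MT}. What we have not seen elsewhere is the
minimization over $P$, which turns exact correctors into a global barrier.

\smallskip
Section \ref{sec:homo} contains the barriers and the proof of Theorem
\ref{thm:main1}, and Theorem \ref{thm:main2} is deduced in Section
\ref{sec:rate}. Proposition \ref{prop:cell} is proved in Section
\ref{sec:cell}, independently of those two sections. Section \ref{sec:gen}
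covers general switching rates, and the Appendix contains the comparison
principle.

\medskip
\noindent{\bf Notations and standard facts.}
Functions on $\T^n=\R^n/\Z^n$ are identified with periodic functions, and
$\ol B_L$ is the closed ball of radius $L$ about $0$ in $\R^n$. A modulus is a
continuous nondecreasing function on $[0,\infty)$ that vanishes at $0$.
We use the following textbook facts on single equations, see \cite{CL,Tr}.
\begin{itemize}
\item[(F1)] If $\mu>0$ and $G\in C(\T^n\times\R^n)$ is coercive, then
$\mu w+G(\xi,Dw)=0$ has a solution in $C(\T^n)$, and continuous subsolutions
lie below continuous supersolutions.
\item[(F2)] If $G\in C(\R^n)$ and $f$ is $L$-Lipschitz, then $w_t+G(Dw)=0$,
$w(\cdot,0)=f$ has a unique Lipschitz solution. It satisfies $|Dw|\le L$ and
$|w_t|\le\max_{\ol B_L}|G|$ a.e.
\item[(F3)] Solutions are stable under locally uniform limits. A continuous
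function on $\R^n$ can be touched from above by $C^1$ functions at a dense set
of points. It is $A$-Lipschitz if and only if all these functions have gradient
of norm at most $A$ at the contact point. The same holds from below.
\end{itemize}

\section{Homogenization Results}\label{sec:homo}

Take $M$ and $v_i(\cdot,P)$ from Proposition \ref{prop:cell} with $R=L$, and
write $\om:=\om_M$. Fix $\ep,\del>0$ and put
\[
\eta:=\sqrt{\ep/\del},\qquad \kappa:=2\sqrt{1+4M},\qquad
\psi_P(z):=\frac{|z|^2+|z-\del P|^2}{2\del}.
\]
Choose a finite set $\cP\subset\ol B_L$, containing $0$, such that every point
of $\ol B_L$ is within distance $\eta$ of $\cP$. Define
\begin{align*}
w_i^+(x,t)&:=\min_{y\in\R^n,\,P\in\cP}
\Big\{u(y,t)+\psi_P(x-y)+\ep v_i\Big(\frac x\ep,P\Big)\Big\},\\
w_i^-(x,t)&:=\max_{y\in\R^n,\,P\in\cP}
\Big\{u(y,t)-\psi_P(y-x)+\ep v_i\Big(\frac x\ep,P\Big)\Big\}.
\end{align*}
The extrema are attained because $u$ is Lipschitz. Substituting $y=x\mp z$
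exhibits $w_i^\pm$ as extrema of equi-Lipschitz functions of $(x,t)$, so they
are Lipschitz. The choice $(y,P)=(x,0)$ and the inequality
$\psi_P(z)\ge|z|^2/(2\del)\ge L|z|-L^2\del/2$ give
\begin{equation}\label{close}
|w_i^\pm-u|\le b:=M\ep+\frac{L^2\del}{2}.
\end{equation}

\begin{lem}[Barrier Functions]\label{lem:barrier}
Let
\[
\varphi_i^\pm:=w_i^\pm+\ell_i\pm\big(b+a(t)\big),\qquad
a(t):=2\int_0^t\om\big(\kappa\eta+Le^{-2s/\ep}\big)\,ds.
\]
Then $(\varphi_1^+,\varphi_2^+)$ is a supersolution and
$(\varphi_1^-,\varphi_2^-)$ is a subsolution of $\CE$. Consequently, on $\cQ$,
\begin{equation}\label{main}
|u_i^\ep-m_i^\ep|(x,t)\le 2M\ep+L^2\del
+2\int_0^t\om\Big(\kappa\sqrt{\ep/\del}+Le^{-2s/\ep}\Big)\,ds.
\end{equation}
\end{lem}

\begin{proof}
Let $\phi$ be a $C^1$ function such that $w_i^+-\phi$ has a local minimum at
$(x_0,t_0)\in\Q$, and set $\xi_0:=x_0/\ep$. Since $\ell_i$ and $a$ are $C^1$
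and \eqref{layer} holds, the supersolution property amounts to
\begin{equation}\label{goal}
\phi_t+a'+H_i(\xi_0,D\phi+D\ell_i)+\frac1\ep(w_i^+-w_j^+)\ge0
\qquad\text{at }(x_0,t_0).
\end{equation}
From now on $w_i^+$, $w_j^+$ and the derivatives of $\phi$ and $\ell_i$ are
evaluated at $(x_0,t_0)$. Let $(y_0,P)$ attain the minimum that defines
$w_i^+(x_0,t_0)$, and put
\[
q:=\frac{x_0-y_0}{\del},\qquad p:=D\psi_P(x_0-y_0)=2q-P.
\]
Then the function
\[
(x,y,t)\mapsto u(y,t)+\psi_P(x-y)+\ep v_i\Big(\frac x\ep,P\Big)-\phi(x,t)
\]
has a local minimum at $(x_0,y_0,t_0)$. We vary the arguments in turn.

\smallskip
\emph{Varying $(y,t)$.} We obtain a function touching $u$ from below at
$(y_0,t_0)$, with space gradient $p$ and time derivative $\phi_t$. Hence
\begin{equation}\label{s1}
\phi_t+\ol H(p)\ge0,\qquad |p|\le L.
\end{equation}

\emph{Varying $x=\ep\xi$.} We obtain a function touching $v_i(\cdot,P)$ from
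below at $\xi_0$, with gradient $D\phi-p$. Hence
\begin{equation}\label{s2}
H_i(\xi_0,P+D\phi-p)+(v_i-v_j)(\xi_0,P)\ge\ol H(P),\qquad |P+D\phi-p|\le M.
\end{equation}

\emph{Varying the index.} The pair $(y_0,P)$ also competes in the minimum that
defines $w_j^+$. Hence
\begin{equation}\label{s3}
\frac1\ep(w_i^+-w_j^+)\ge(v_i-v_j)(\xi_0,P).
\end{equation}

\emph{Varying $P$.} As $q=(p+P)/2\in\ol B_L$, some $Q\in\cP$ satisfies
$|q-Q|\le\eta$. Comparing $(y_0,P)$ with $(y_0,Q)$ gives
$\frac\del2|q-P|^2\le\frac\del2\eta^2+2M\ep=\frac\del2(1+4M)\eta^2$. Hence
\begin{equation}\label{s4}
|p-P|=2|q-P|\le\kappa\eta.
\end{equation}

\smallskip
Add \eqref{s1}--\eqref{s3}, and use \eqref{s4} and Proposition
\ref{prop:cell}(ii):
\[
\phi_t+H_i(\xi_0,P+D\phi-p)+\frac1\ep(w_i^+-w_j^+)
\ge\ol H(P)-\ol H(p)\ge-\om(\kappa\eta)\ge-\frac{a'(t_0)}2.
\]
The vector $P+D\phi-p$ has norm at most $M$ and lies within
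$\kappa\eta+Le^{-2t_0/\ep}$ of $D\phi+D\ell_i$. Replacing the former by the
latter changes $H_i$ by at most $a'(t_0)/2$. This proves \eqref{goal}.

For $w_i^-$, take a local maximum and a maximizing pair $(y_0,P)$, and put
$q:=(y_0-x_0)/\del$, $p:=2q-P$. The test functions now touch $u$ and $v_i$ from
above, again with space gradients $p$ and $D\phi-p$. The three inequalities
written with $\ge$ in \eqref{s1}--\eqref{s3} are reversed, while the two norm
bounds and \eqref{s4} are unchanged. The same addition gives the subsolution
property.

Finally, $\varphi_i^-\le f_i\le\varphi_i^+$ at $t=0$ by \eqref{layer} and
\eqref{close}, and $\varphi_i^\pm$ are Lipschitz in $x$, uniformly in $t$.
The comparison principle (Proposition \ref{prop:comp}) yields
$\varphi_i^-\le u_i^\ep\le\varphi_i^+$. By \eqref{close} we get
$|u_i^\ep-m_i^\ep|\le2b+a(t)$, which is \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main1}}]
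Take $\del=\ep^{1/3}$ in \eqref{main}. The right-hand side is largest at $t=T$,
where it tends to $0$ by dominated convergence. The last assertion follows
because $\ell_i\to0$ locally uniformly in $\Q$.
\end{proof}

\section{Initial layers and Rate of convergence}\label{sec:rate}

Under (A3) we have $\om(r)\le C_Hr$, so \eqref{main} gives
\begin{equation}\label{rate}
|u_i^\ep-m_i^\ep|(x,t)\le(2M+C_HL)\ep+L^2\del+2C_H\kappa\,t\sqrt{\ep/\del}
\qquad\text{for all }\del>0.
\end{equation}
The whole initial layer contributes only the term $C_HL\ep$. For $\ep\le1$, the
choice $\del=\ep^{1/3}$ already gives the bound $C(T)\ep^{1/3}$ of \cite{MT}.
The dependence on $t$ takes a few more lines.

\begin{proof}[Proof of Theorem {\rm\ref{thm:main2}}]
Fix $t$. If $t\ge\ep$, take $\del=t^{2/3}\ep^{1/3}$ in \eqref{rate}. Then
$\ep\le\del$ and $t\sqrt{\ep/\del}=\del$, so the right-hand side is at most
$C\del$.

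If $t\le\ep$, we use the elementary barriers of \cite{MT}. Let $C_1$ bound
$|H_1|$, $|H_2|$ and $|\ol H|$ for momenta in $\ol B_L$. The gradient of
$\ol f+\ell_i$ is a convex combination of $Df_1$ and $Df_2$. By \eqref{layer},
$\ol f+\ell_i\pm C_1t$ are therefore a classical supersolution and subsolution
of $\CE$, and so $|u_i^\ep-\ol f-\ell_i|\le C_1t$. Also $|u-\ol f|\le C_1t$ by
(F2). Thus $|u_i^\ep-m_i^\ep|\le2C_1t\le2C_1t^{2/3}\ep^{1/3}$.
\end{proof}

The next example is not needed for the proofs. It shows that (A1) and (A2)
alone give no algebraic rate.

\begin{example}\label{ex}
Let $n=T=1$, $0<\gam<1$, $h(p):=\operatorname{sgn}(p)|p|^\gam$, and
\[
H_i(p):=(-1)^ih(p)+\max\{|p|-1,0\},\qquad f_1=f_2=f:=\sqrt{1+x^2}-1.
\]
For $|P|\le1$ the constants $v_1=-v_2=h(P)/2$ solve $\EP$ with $\ol H(P)=0$.
Hence $m_i^\ep=u=f$. If $g$ is a tangent line of $f$ with slope $P$, then
$(g+\ep v_i-\ep/2)_{i=1,2}$ is a stationary solution lying below the data.
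By comparison, $u_i^\ep\ge f-\ep$.

For $\ep\le1$ put $d:=\ep^\gam/4$ and $U_i:=f(d)t-(-1)^i\ep x-2\ep$.
On $[-d,d]\times[0,1]$,
\[
(U_i)_t+H_i(DU_i)+\frac1\ep(U_i-U_j)\le f(d)-4d+2d<0,
\]
and $U_i\le f-\ep\le u_i^\ep$ where $t=0$ or $|x|=d$. For $\beta>0$, a positive
maximum of $U_i-u_i^\ep-\beta/(1-t)$ over $i$ and this rectangle would
contradict the supersolution property of $u^\ep$. So $U_i\le u_i^\ep$ there,
and
\[
(u_i^\ep-m_i^\ep)(0,1)\ge f(d)-2\ep\ge\frac{\ep^{2\gam}}{48}-2\ep.
\]
Here $\gam$ can be arbitrarily small. For $\gam<1/6$ the error is not
$O(\ep^{1/3})$.
\end{example}

\section{Properties of the effective Hamiltonian}\label{sec:cell}

We follow the vanishing discount argument of \cite{LPV}.

\begin{proof}[Proof of Proposition {\rm\ref{prop:cell}}]
Choose $C_0>0$ so that $H_i\ge-C_0$ everywhere and $H_i\le C_0$ on
$\T^n\times\ol B_R$. Fix $|P|\le R$ and $\lam>0$. For $g\in C(\T^n)^2$, let
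$(Sg)_i$ be the solution $w$ of
\[
(1+\lam)w+H_i(\xi,P+Dw)=g_j\qquad\text{in }\T^n.
\]
By (F1), $S$ contracts the maximum norm by the factor $1/(1+\lam)$ and
preserves the closed ball of radius $C_0/\lam$. Its fixed point satisfies
\[
\lam v_i^\lam+H_i(\xi,P+Dv_i^\lam)+v_i^\lam-v_j^\lam=0,\qquad
|\lam v_i^\lam|\le C_0.
\]
Wherever $v_i^\lam$ can be touched from above, this gives
$v_i^\lam-v_j^\lam\le2C_0$. Such points are dense, so
$|v_1^\lam-v_2^\lam|\le2C_0$ everywhere, and thus
$H_i(\xi,P+Dv_i^\lam)\le3C_0$. By (A1) and (F3), $P\cdot\xi+v_i^\lam$ is
Lipschitz with a constant $M_0$ independent of $\lam$ and of $P\in\ol B_R$.
The functions $v_i^\lam-v_1^\lam(0)$ therefore satisfy (i) with
$M:=2C_0+\sqrt n\,(M_0+R)$. Along a sequence $\lam\to0$ they converge uniformly
to functions $v_i(\cdot,P)$, and $-\lam v_i^\lam$ converges uniformly to a
constant $c(P)$ independent of $i$. By stability, the limit solves $\EP$ with
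right-hand side $c(P)$.

Now let $|P|,|Q|\le R$, and let $\tilde v\in C(\T^n)^2$ solve $\EP$ with some
right-hand side $c$. Then $P\cdot x+\tilde v_i(x)-ct$ solves the system in
$({\rm C}_1)$. By (i), the Lipschitz functions
\[
P\cdot x+v_i(x,Q)-c(Q)t\pm\om_M(|P-Q|)\,t
\]
form a supersolution and a subsolution of that system. They differ from the
preceding solution by a bounded amount at $t=0$. Applying Proposition
\ref{prop:comp} after adding constants, and letting $t\to\infty$, we find
$|c-c(Q)|\le\om_M(|P-Q|)$. The case $Q=P$ shows that the constant is unique,
and the general case is (ii).
\end{proof}

\section{Generalization}\label{sec:gen}

Consider $N\ge2$ equations
\[
(u_i^\ep)_t+H_i\Big(\frac x\ep,Du_i^\ep\Big)+\frac1\ep(Bu^\ep)_i=0,\qquad
u_i^\ep(\cdot,0)=f_i,\qquad
(Bz)_i:=\sum_{k\ne i}c_{ik}(z_i-z_k),
\]
where the constants $c_{ik}\ge0$ are the rates of an irreducible Markov chain.
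By the Perron--Frobenius theorem, $\ker B$ is spanned by
$\mathbf 1=(1,\dots,1)$, there is a positive probability vector $\pi$ with
$\pi^{T}B=0$, and $|e^{-tB}z|\le Ce^{-\mu t}|z|$ for some $C,\mu>0$ whenever
$\pi\cdot z=0$. Replace $v_i-v_j$ by $(Bv)_i$ in $\EP$, and set
\[
\ol f:=\sum_{k=1}^N\pi_kf_k,\qquad
\ell:=e^{-tB/\ep}\big((f_1,\dots,f_N)-\ol f\,\mathbf 1\big).
\]

\begin{thm}\label{thm:gen}
With these definitions, Proposition {\rm\ref{prop:cell}} and Theorems
{\rm\ref{thm:main1}} and {\rm\ref{thm:main2}} hold for the system of $N$
equations. The constants also depend on $B$.
\end{thm}

\begin{proof}
The coupling was used in three ways.

First, \eqref{s3} and Proposition \ref{prop:comp} need only that $(Bz)_i\ge0$
whenever $z_i=\max_kz_k$. For \eqref{s3} one takes
$z_k=w_k^+/\ep-v_k(\xi_0,P)$.

Second, \eqref{layer} becomes $\ell_t+B\ell/\ep=0$ with
$|D\ell_i|\le C'e^{-\mu t/\ep}$, and this bound replaces $Le^{-2t/\ep}$ in the
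definition of $a$. As $e^{-tB/\ep}$ is a stochastic matrix, $D(\ol f+\ell_i)$
is still a convex combination of the $Df_k$.

Third, in Section \ref{sec:cell} we put $d_i:=\sum_{k\ne i}c_{ik}$ and define
$(Sg)_i$ by
\[
(\lam+d_i)w+H_i(\xi,P+Dw)=\sum_{k\ne i}c_{ik}g_k .
\]
This is a contraction of the same ball, and the density argument gives
$(Bv^\lam)_i\le2C_0$ for every $i$. Since $\pi$ is positive and
$\pi\cdot Bv^\lam=0$, the vector $Bv^\lam$ is bounded independently of $\lam$.
Since $\ker B=\R\mathbf 1$, so are all differences $v_i^\lam-v_k^\lam$.
The remaining steps are unchanged.
\end{proof}

The arithmetic mean of the data in \cite[Theorem 5.1]{MT} corresponds to
uniform $\pi$.

\section{Appendix}

The comparison principle for monotone systems is due to Engler and Lenhart
\cite{EL} and to Ishii and Koike \cite{IK}. We give the usual proof, in a
version that allows merely continuous Hamiltonians and unbounded data.

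\begin{prop}[Comparison Principle]\label{prop:comp}
Let $U$ be a subsolution and $V$ a supersolution of the system in $\CE$, both
continuous on $\cQ$ and of at most linear growth. Suppose that one of them is
Lipschitz in $x$, uniformly in $t$. If $U_i\le V_i$ at $t=0$ for $i=1,2$, then
$U_i\le V_i$ on $\cQ$ for $i=1,2$.
\end{prop}

\begin{proof}
Let $A>0$ bound the Lipschitz constant and satisfy $|U_i|+|V_i|\le A(1+|x|)$.
Fix $\theta\in C^1(\R)$ with $0\le\theta'\le1$, $\theta=0$ on $(-\infty,0]$ and
$\theta'=1$ on $[1,\infty)$. For $r,R>0$ put $\chi(x):=r\theta(|x|-R)$.

\smallskip
{\bf Claim.} If $\max_{i,t}(U_i-V_i)(x,t)-\chi(x)\to-\infty$ as $|x|\to\infty$,
then $U_i-V_i\le\chi+\om_A(r)t$ for $i=1,2$.
\smallskip

Suppose not, and put $\zeta(x,t):=\chi(x)+\om_A(r)t+\beta/(T-t)$. For small
$\beta>0$, the function $U_i-V_i-\zeta$ has a positive maximum over
$\{1,2\}\times\R^n\times[0,T)$, at some $i$ and $X_0=(x_0,t_0)$ with $t_0>0$.
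Keep this $i$, and let $K\subset\Q$ be a closed ball about $X_0$. Let
$X_\al=(x_\al,t_\al)$ and $Y_\al=(y_\al,s_\al)$ maximize
\[
U_i(X)-V_i(Y)-\zeta(X)-|X-X_0|^2-\frac{|X-Y|^2}{2\al}
\]
over $K\times K$. Then $X_\al,Y_\al\to X_0$ as $\al\to0$. Put
$p_\al:=(x_\al-y_\al)/\al$ and $p'_\al:=p_\al+D\chi(x_\al)+2(x_\al-x_0)$.
Subtracting the two viscosity inequalities gives
\begin{multline*}
\zeta_t(X_\al)+2(t_\al-t_0)
+\frac1\ep\big[(U_i-U_j)(X_\al)-(V_i-V_j)(Y_\al)\big]\\
\le H_i\Big(\frac{y_\al}\ep,p_\al\Big)-H_i\Big(\frac{x_\al}\ep,p'_\al\Big).
\end{multline*}
One of $p_\al,p_\al'$ has norm at most $A$, and $|p_\al-p_\al'|\le r+o(1)$.
So the upper limit of the right-hand side is at most $\om_A(r)$. The bracket
has a nonnegative limit by the choice of $i$. We obtain
$\beta/(T-t_0)^2\le0$, a contradiction. This proves the Claim.

The Claim applies with $r=A+1$, and letting $R\to\infty$ shows that $U_i-V_i$
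is bounded above. It therefore applies with every $r>0$. Now let $R\to\infty$
and then $r\to0$.
\end{proof}

\end{document}
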